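# Merging and stability for time inhomogeneous perturbations of reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We let the edge weights of a lazy reversible finite Markov chain vary arbitrarily in time within a factor $1\pm\epsilon$. We bound the relative-sup merging time and the stability constant of the resulting chain in terms of $\epsilon$ and the spectral profile of the original one. The homogeneous bound on the merging time survives as long as $\epsilon$ is at most a constant times the fourth root of the spectral gap. Waves of period two show that this is sharp. On tori of fixed dimension and diameter $D$, the worst merging time is of order $D^2e^{\Theta(\epsilon^2D)}$ and the best stability constant is of order $e^{\Theta(\epsilon^2D)}$.

## 1. Introduction

In [11–15], Saloff-Coste and Zúñiga began a quantitative theory of time inhomogeneous finite Markov chains. Given kernels $(K_i)_1^\infty$ on a finite set $V$, write $K_{m,n}=K_{m+1}\cdots K_n$. The *total variation* and *relative-sup merging times* $T_1(\eta)\le T_\infty(\eta)$ of a set $\mathcal Q$ of kernels are the least $n$ such that, respectively,
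$$\|K_{0,n}(x,\cdot)-K_{0,n}(y,\cdot)\|_{\rm TV}\le\eta,\qquad \Big|\frac{K_{0,n}(x,z)}{K_{0,n}(y,z)}-1\Big|\le\eta$$
for all $x,y,z$ and all sequences in $\mathcal Q$. The set is *$c$-stable* with respect to $\pi$ if $c^{-1}\pi\le\pi K_{0,n}\le c\pi$ for all such sequences and all $n$. We denote the least such $c$ by $c_*$.

Their central question [14, Section 4] is the following. Suppose that the $K_i$ are perturbations of an ergodic kernel $Q$, with invariant measures close to the invariant measure $\pi$ of $Q$. How large are $T_1$, $T_\infty$ and $c_*$, in terms of the size of the perturbation?

The earlier bounds require additional structure. This can be a common invariant measure [11, 16], invariant measures that increase in time [1, 9], or $c$-stability itself [12, 13]. Stability is hard to check. In [15] it is verified for some *waves* $K_i(x,y)=K(g^{i-1}x,g^{i-1}y)$, where $g$ is a bijection and $K$ differs from a symmetric kernel at one or two points. On the negative side, Huang and Kumagai [5] showed that bounded time dependent weights can make a walk on $\mathbb Z$ ballistic. An example of Huang, stated in [9, Section 1.1], has exponential merging time on a segment.

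We give bounds that hold for every lazy reversible chain and every small perturbation of its weights, with no assumption on the dependence in time or space. Throughout, $|V|\ge2$, and $Q$ is irreducible and reversible with respect to the probability measure $\pi$, with $Q(x,x)\ge1/2$. The letters $C,c$ denote positive absolute constants that may change from line to line.

**Definition 1.1.** For $0\le\alpha\le\beta\le1/2$, let $\mathcal Q(\alpha,\beta)$ be the set of kernels
$$K(x,y)=\frac{(1+b(x,y))Q(x,y)}{m(x)},\qquad m(x)=\sum_y(1+b(x,y))Q(x,y),$$
where $b$ is symmetric, $|b|\le\beta$ and $|m-1|\le\alpha$.

Such a kernel is reversible with respect to $m\pi$, and $Q/3\le K\le3Q$. If $\alpha=\beta=\epsilon$, the condition on $m$ is automatic, and all changes of the weights by factors in $[1-\epsilon,1+\epsilon]$ are allowed.

Let $\mathcal E$ be the Dirichlet form of $Q$ and $\lambda$ its spectral gap. Put $\pi_*=\min\pi$ and $L=\lfloor\log_2(1/\pi_*)\rfloor$. The *spectral profile* of [4] is
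$$\Lambda_j=\inf\Big\{\frac{\mathcal E(f,f)}{\operatorname{Var}_\pi f}:\ f\ge0\text{ nonconstant},\ \pi(f>0)\le2^{-j}\Big\},\qquad 0\le j\le L .$$
Thus $\lambda=\Lambda_0\le\dots\le\Lambda_L\le1$. Set
$$\mathcal S=\sum_{j=0}^L\frac1{\Lambda_j},\qquad \Psi(s)=\sum_{0\le j\le L:\ \Lambda_j\le s^2}\frac s{\sqrt{\Lambda_j}},\qquad \Psi^*(s)=\sum_{j=0}^L(j+1)^4\min\Big\{\frac s{\sqrt{\Lambda_j}},\frac{s^2}{\Lambda_j}\Big\}.$$
Up to a constant, $\mathcal S$ is the bound of Goel, Montenegro and Tetali [4] on the uniform mixing time of $Q$ itself.

**Theorem 1.2.** *There are absolute constants $C,\epsilon_0>0$ such that the following holds if $\alpha\le\epsilon_0$. Let $\Psi=\Psi(C\alpha\beta)$ and $\Psi^*=\Psi^*(C\alpha\beta)$. Take any sequence in $\mathcal Q(\alpha,\beta)$, any $n\ge C\mathcal S$ and any $x,y,z\in V$.*

1. *We have $K_{0,n}(x,z)\le Ce^{C\Psi}K_{0,n}(y,z)$. Moreover, for $\eta\in(0,1)$,*
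$$T_\infty(\eta)\le C\,\mathcal S\,e^{C\Psi}\,(1+\log(1/\eta)).$$
2. *We have $C^{-1}e^{-C\Psi^*}\le K_{0,n}(x,z)/\pi(z)\le Ce^{C\Psi^*}$. Moreover, $c_*\le Ce^{C\Psi^*}$.*

If $\alpha\beta\le c\sqrt\lambda$, then $\Psi=0$. So the homogeneous bound $C\mathcal S$ holds under arbitrary perturbations of size $\epsilon\le c\lambda^{1/4}$. An argument that used only the size of $K_i-Q$ could not go beyond $\lambda^{1/2}$, since a drift $\epsilon$ toward the two ends of a segment of length $N$ delays mixing to time $e^{c\epsilon N}$.

For the converse, let $D$ be the diameter of the graph of $Q$, and let $v_D$ be the least $\pi$-measure of a closed ball of radius $D/4$.

**Theorem 1.3.** *For every $Q$ and all $0<\alpha\le\beta\le1/2$, the set $\mathcal Q(\alpha,\beta)$ satisfies*
$$T_1(1/4)\ge c\,v_D\,D^2e^{\alpha\beta D/96},\qquad c_*\ge\tfrac12e^{\alpha\beta D/96}.$$

Section 6 shows that the two theorems match on segments, circles, tori and other spaces of moderate growth. For instance, on a segment of length $N$, merging in time $O(N^2)$ and stability with a bounded constant each hold if and only if $\epsilon=O(N^{-1/2})$. This gives the exact range of validity of the behavior asked about in the birth and death problem of [14, Section 4], for the lazy walk. The exponent $\Psi$ is also of the right order on the hypercube. We do not claim that it is so for every chain.

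The product $\alpha\beta$ has a precedent in the no-pumping theorem [10], by which a periodic current requires both well depths and barriers to vary. The main step of our proof is Proposition 2.2, which says that every sequence is stable up to a current of size $\alpha\beta$. Its construction is modeled on the resolvent correctors of homogenization theory [6]. Sections 3 and 4 follow the general plan of Moser's proof of the Harnack inequality [8], with the spectral profile in place of geometric hypotheses.

## 2. Stability up to a small current

Put $q(x,y)=\pi(x)Q(x,y)$, $\Delta=Q-I$ and $\nabla f(x,y)=f(y)-f(x)$. For functions on $V$, $\|\cdot\|$ is the norm of $\ell^2(\pi)$. For functions on $V\times V$, it is the norm associated with
$$\langle F,G\rangle=\tfrac12\sum_{x,y}q(x,y)F(x,y)G(x,y).$$
Then $\pi(w\Delta v)=-\langle\nabla v,\nabla w\rangle$ and $\mathcal E(f,f)=\|\nabla f\|^2\le\|f\|^2$. If $\phi$ is a function on $V$, then $\phi F$ means $\phi(x)F(x,y)$.

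**Lemma 2.1.** *If $\|g\|_\infty\le1$, then for all $i\ge0$ and all $\phi$,*
$$\|\Delta Q^ig\|_\infty\le C(i+1)^{-1/2},\tag{2.1}$$
$$\|\phi\nabla Q^ig\|\le C(i+1)^{-1/2}\|\phi\|+C(i+1)^{1/2}\|\nabla\phi\|,\tag{2.2}$$
$$\|\phi\nabla\Delta Q^ig\|\le C(i+1)^{-3/2}\|\phi\|+C\|\nabla\phi\|.\tag{2.3}$$

*Proof.* Write $Q=(I+R)/2$ with $R$ Markov. Expand $Q^{i+1}-Q^i$ in powers of $R$. The absolute values of the coefficients add up to $\max_k2^{-i}\binom ik$, which gives (2.1).

Let $\Gamma v=\phi Qv-Q(\phi v)$. By Cauchy–Schwarz, $\|\Gamma v\|\le\sqrt2\|v\|_\infty\|\nabla\phi\|$. For $v=Q^ig$,
$$\phi v=Q^i(\phi g)+\sum_{l=0}^{i-1}Q^l\,\Gamma Q^{i-1-l}g .$$
The spectrum of $Q$ lies in $[0,1]$, so $\|\nabla\Delta^kQ^lf\|\le C(l+1)^{-k-1/2}\|f\|$ for $k=0,1$. Hence $\|\nabla(\phi v)\|$ and $\|\nabla\Delta(\phi v)\|$ are bounded by the right sides of (2.2) and (2.3).

For any $u$, the product rule gives $\|\phi\nabla u\|\le\|\nabla(\phi u)\|+\|u\|_\infty\|\nabla\phi\|$. Take $u=v$ to get (2.2). For (2.3), take $u=\Delta v$ and use $\phi\Delta v=\Delta(\phi v)+\Gamma v$. ∎

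**Proposition 2.2.** *There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\theta\le1/2$, $\alpha\le c_0\theta$ and $\delta=C_0\alpha\beta/\theta$. For every sequence in $\mathcal Q(\alpha,\beta)$ there are probability measures $\nu_0=\pi,\nu_1,\dots$ and antisymmetric functions $J_t$ on $V\times V$ such that, for all $w$ and $\phi$,*
$$|\nu_t/\pi-1|\le\theta,\qquad \nu_{t-1}(K_tw)=\nu_t(w)+\langle J_t,\nabla w\rangle,\tag{2.4}$$
$$|J_t|\le\theta,\qquad\|\phi J_t\|\le\delta\|\phi\|+\theta\|\nabla\phi\|.\tag{2.5}$$

*Proof.* If $\alpha=0$, take $\nu_t=\pi$ and $J_t=0$. Otherwise let $M$ be a large absolute constant, $c_0=1/(2M)$ and $\kappa=\min\{1/4,(M\beta/\theta)^2\}$. Then
$$\alpha\kappa^{-1/2}\le\theta/M,\qquad\alpha\beta/\kappa\le\theta/M,\qquad\alpha\kappa^{1/2}\le M\alpha\beta/\theta.\tag{2.6}$$
Let $b_t,m_t$ be associated with $K_t$. Starting from $\chi_0=0$, define
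$$u_t=1+\Delta\chi_t,\qquad g_t=(m_t^{-1}-1)u_{t-1},\qquad\chi_t=(1-\kappa)(Q\chi_{t-1}+g_t),$$
and put $\nu_t=u_t\pi$. Thus $\pi(u_t)=1$ and
$$\chi_t=\sum_{i=0}^{t-1}(1-\kappa)^{i+1}Q^ig_{t-i}.$$
If $|u_i|\le3/2$ for $i<t$, then $|g_i|\le3\alpha$ for $i\le t$, and (2.1) gives
$$|\Delta\chi_t|\le C\alpha\kappa^{-1/2}\le C\theta/M\le\theta .$$
By induction these bounds hold for all $t$.

Let $v=u_{t-1}/m_t=u_{t-1}+g_t$. Since $b_t$ is symmetric,
$$\nu_{t-1}(K_tw)=\pi(u_{t-1}w)-\langle(1+b_t)\nabla v,\nabla w\rangle=\pi\big((u_{t-1}+\Delta v)w\big)-\langle b_t\nabla v,\nabla w\rangle .$$
Also $u_{t-1}+\Delta v=1+\Delta(Q\chi_{t-1}+g_t)=u_t+\frac\kappa{1-\kappa}\Delta\chi_t$. So (2.4) holds with
$$J_t=-\frac\kappa{1-\kappa}\nabla\chi_t-b_t\nabla(\Delta\chi_{t-1}+g_t).$$
Since $\kappa|\chi_t|\le3\alpha$, we have $|J_t|\le C\theta/M$. Summing (2.2) and (2.3) over the series for $\chi_t$ and $\chi_{t-1}$ yields
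$$\|\phi J_t\|\le C\alpha\big(\kappa^{1/2}\|\phi\|+\kappa^{-1/2}\|\nabla\phi\|\big)+C\alpha\beta\big(\|\phi\|+\kappa^{-1}\|\nabla\phi\|\big).$$
By (2.6), this proves (2.5) when $M$ is large enough. ∎

## 3. Convexity inequalities

Fix $n$. It is convenient to count time backward, so set $P_t=K_{n-t+1}$ and $\rho_t=\nu_{n-t}$. For $f_0>0$, let $f_t=P_tf_{t-1}$, so that $f_n=K_{0,n}f_0$. We have $\pi/2\le\rho_t\le3\pi/2$ and
$$\rho_t(P_tw)=\rho_{t-1}(w)+\langle J,\nabla w\rangle,$$
where $J=J_{n-t+1}$.

For a smooth function $\Phi$ on $(0,\infty)$, either convex or concave, and for $g>0$, put
$$B(u,u')=|\Phi(u')-\Phi(u)-\Phi'(u)(u'-u)|,\qquad\mathcal D=\sum_{x,y}\rho_t(x)P_t(x,y)\,B(P_tg(x),g(y)).$$
Then
$$\rho_t(\Phi(P_tg))-\rho_{t-1}(\Phi(g))=\mp\mathcal D+\langle J,\nabla\Phi(g)\rangle,\tag{3.1}$$
with the minus sign in the convex case. Moreover,
$$\text{if }B(u,u')\ge(\vartheta(u)-\vartheta(u'))^2\text{ for all }u,u',\text{ then }\|\nabla\vartheta(g)\|^2\le18\,\mathcal D.\tag{3.2}$$
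To see this, compare both $\vartheta(g(x))$ and $\vartheta(g(y))$ with $\vartheta(P_tg(x))$, and use $\pi(x)\le2q(x,x)$ and $q(x,y)\le6\rho_t(x)P_t(x,y)$.

**Lemma 3.1.** *There is an absolute $c_1\in(0,1/2]$ such that, if $p\in[1/2,2]$ and $\theta\le c_1|p-1|$, then for all $g\ge0$,*
$$\operatorname{sgn}(p-1)\big[\rho_t((P_tg)^p)-\rho_{t-1}(g^p)\big]\le-c|p-1|\,\|\nabla g^{p/2}\|^2+\frac{C\delta^2}{|p-1|}\rho_{t-1}(g^p).$$

*Proof.* By continuity, assume $g>0$. For $\Phi(u)=u^p$, Taylor's formula gives
$$B(u,u')\ge\tfrac{|p-1|}4\max(u,u')^{p-2}(u-u')^2\ge\tfrac{|p-1|}4(u^{p/2}-u'^{p/2})^2 .$$
With $\phi=g^{p/2}$, (3.2) gives $\mathcal D\ge|p-1|\,\|\nabla\phi\|^2/72$. By (2.5),
$$|\langle J,\nabla\phi^2\rangle|=2|\langle\phi J,\nabla\phi\rangle|\le2\delta\|\phi\|\|\nabla\phi\|+2\theta\|\nabla\phi\|^2 .$$
The claim follows from (3.1) and Young's inequality. ∎

The next lemma controls the mean of a function along the chain.

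**Lemma 3.2.** *Let $0<\tau\le1/2$ and $\alpha\le c_0c_1\tau$. Let $P$ be a product of $N$ kernels of $\mathcal Q(\alpha,\beta)$, let $g>0$, and put $R=\pi(g^2)/\pi(g)^2$. Then*
$$\Big|\log\frac{\pi(Pg)}{\pi(g)}\Big|\le C\tau(1+\log R)+\frac{C(\alpha\beta)^2N}{\tau^3}.$$

*Proof.* Assume $\pi(g)=1$. Apply Proposition 2.2 to these $N$ kernels with $\theta=c_1\tau$, and use Lemma 3.1 with $p=1\pm\tau$. The coefficient of the last term in that lemma is $\gamma=C(\alpha\beta)^2/\tau^3$.

If $\gamma>1/2$, the claim follows from $Q/3\le K\le3Q$. Otherwise, Jensen's inequality for the probability measure $g\pi$ gives $\pi(g^{1+\tau})\le R^\tau$ and $\pi(g^{1-\tau})\ge R^{-\tau}$. Therefore
$$\pi(Pg)^{1+\tau}\le\pi((Pg)^{1+\tau})\le(1+\theta)e^{\gamma N}R^\tau,$$
$$\pi(Pg)^{1-\tau}\ge\pi((Pg)^{1-\tau})\ge(1-\theta)e^{-2\gamma N}R^{-\tau}.\qquad∎$$

We also need a smoothed distribution function of $\log f_t$. Let $\sigma(\xi)=1/(1+e^{-\xi})$ and $\omega=C_1\delta^2$, and define
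$$h_t=\tfrac12\log f_t+\omega t,\qquad G_t(a)=\rho_t(\sigma(h_t-a)).$$

**Lemma 3.3.** *Suppose that $\theta$ is below a small absolute constant, that $C_1$ is a large absolute constant and that $\omega\le1$. Then $G_t(a)$ and $e^{\omega t}\rho_t(f_t^{1/2})$ are nondecreasing in $t$. Moreover, for $r>0$ and $F_t=\frac1r\int_{a-r}^a\sigma(h_t-a')\,da'$,*
$$\rho_t(F_t)-\rho_{t-1}(F_{t-1})\ge\frac r{24}\,e_t,\qquad\text{where } e_t=\sum_{x,y}q(x,y)\big(F_{t-1}(y)-F_t(x)\big)_+^2.\tag{3.3}$$

*Proof.* Let $\xi(u)=\frac12\log u+\omega t-a$ and $\Phi(u)=\sigma(\xi(u))$. Since $|\sigma''|\le\sigma'$, we have $\Phi''(u)\le-\sigma'(\xi(u))/(4u^2)$. With $\xi_0=\xi(u)$ and $\xi_1=\xi(u')$, Taylor's formula gives
$$B(u,u')\ge\frac12\int_{\xi_0}^{\xi_1}\sigma'(\xi)\big(e^{2(\xi_1-\xi)}-1\big)\,d\xi.\tag{3.4}$$

Let $\mu$ be the maximum of $\sigma'$ between $\xi_0$ and $\xi_1$, and let $d=\min\{1,|\xi_1-\xi_0|\}$. On some subinterval of length $d$ we have $\sigma'\ge\mu/e$, so $B\ge c\mu d^2$. The derivative of $\arcsin\sqrt\sigma$ is $\frac12\sqrt{\sigma'}$, and $\frac14e^{-|\xi|}\le\sigma'(\xi)\le e^{-|\xi|}$. Hence $\arcsin\sqrt\sigma$ varies by at most $C\sqrt\mu\,d$ between $\xi_0$ and $\xi_1$.

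Take $g=f_{t-1}$, $w=\Phi(g)$ and $\vartheta=\arcsin\sqrt w$. By the preceding bounds and (3.2), $\mathcal D\ge c\|\nabla\vartheta\|^2$. Put $\phi=\sin2\vartheta=2\sqrt{w(1-w)}$. Then $|\nabla w-\phi\nabla\vartheta|\le|\nabla\vartheta|^2$ and $|\nabla\phi|\le2|\nabla\vartheta|$. By (2.5), for small $\theta$,
$$|\langle J,\nabla w\rangle|\le\delta\|\phi\|\|\nabla\vartheta\|+3\theta\|\nabla\vartheta\|^2\le\tfrac12\mathcal D+C\delta^2\rho_{t-1}(w(1-w)).$$
On the other hand,
$$w=\sigma(h_{t-1}+\omega-a)\ge\sigma(h_{t-1}-a)+e^{-1}\omega\,w(1-w).$$
For large $C_1$, (3.1) therefore gives
$$G_t(a)-G_{t-1}(a)\ge\tfrac12\mathcal D\ge\tfrac1{12}\sum_{x,y}q(x,y)B(f_t(x),f_{t-1}(y)).\tag{3.5}$$
This proves the first assertion. The second follows because $e^aG_t(a)\to e^{\omega t}\rho_t(f_t^{1/2})$ as $a\to\infty$.

To prove (3.3), integrate (3.5) over the levels $a'\in[a-r,a]$. Let $W(\xi)=\int_{a-r}^a\sigma'(\xi-a')\,da'\le1$, $h=h_t(x)$ and $h'=h_{t-1}(y)+\omega$. Only pairs with $h'>h$ contribute to $e_t$. For these, (3.4) shows that the integral of $B$ is at least
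$$\int_h^{h'}W(\xi)(h'-\xi)\,d\xi\ge\frac12\Big(\int_h^{h'}W\Big)^2\ge\frac{r^2}2\big(F_{t-1}(y)-F_t(x)\big)_+^2 .\qquad∎$$

## 4. Merging and stability

This section proves Theorem 1.2. Set $\Lambda_j=\Lambda_0$ for $j<0$ and $\Lambda_j=\Lambda_L$ for $j>L$. We use Lemma 2.1 of [4] in the following form. If $f\ge0$ is nonconstant and $4\pi(f)^2\le2^{-j}\operatorname{Var}_\pi f$, then
$$j\le L\quad\text{and}\quad\|\nabla f\|^2\ge\tfrac12\Lambda_j\operatorname{Var}_\pi f.\tag{4.1}$$
Indeed, for $a=\operatorname{Var}_\pi f/(4\pi(f))$, the function $(f-a)_+$ has at least half the variance of $f$, and its support has measure at most $2^{-j}$.

Fix an absolute $\theta\le c_1$ for which Lemma 3.3 holds. Let $s=C_2\delta$ with $C_2$ a large absolute constant, so that $s\ge\max\{\delta,\alpha\beta\}$. Choose $\epsilon_0$ so small that $\alpha\le c_0\theta/2$ and $s,\omega\le1$. As $\Psi$ and $\Psi^*$ are nondecreasing, it suffices to prove the theorem with $\Psi=\Psi(s)$ and $\Psi^*=\Psi^*(s)$.

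Let $j_*$ be the number of $j\in\{0,\dots,L\}$ with $\Lambda_j\le s^2$, and put $v_*=2^{-j_*-6}$. Note that $j_*\le\Psi\le\Psi^*$. All the times that occur in the proof are at most $C\mathcal S$, and we take $n$ larger than all of them.

Suppose that $g\ge0$ is nonzero and $\rho_t(g)^2\le2^{-j-6}\rho_t(g^2)$ for some $j\ge j_*$. Then $\pi(g)^2\le6\cdot2^{-j-6}\pi(g^2)$, so (4.1) gives $j\le L$ and $\|\nabla g\|^2\ge\Lambda_j\|g\|^2/4$. Since $\Lambda_j>s^2$, Lemma 3.1 with $p=2$ gives, for large $C_2$,
$$j\le L\quad\text{and}\quad\rho_{t+1}((P_{t+1}g)^2)\le(1-c_2\Lambda_j)\rho_t(g^2).\tag{4.2}$$
Here $c_2\in(0,1/2)$ does not depend on $C_2$, so we may also assume $\omega\le c_2s^2/8$.

The first lemma shows that $f_t$ cannot stay concentrated on a small set.

**Lemma 4.1.** *There are times $0=t_{L+1}\le t_L\le\dots\le t_{j_*}$ such that*
$$t_j\le C\sum_{i=j}^L\Lambda_i^{-1},\qquad\rho_{t_j}(f_{t_j}^2)\le2^{3(j+6)}\rho_{t_j}(f_{t_j})^2 .$$

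*Proof.* Let $y_t=\rho_t(f_t^{1/2})^{4/3}\rho_t(f_t^2)^{-1/3}$. The inequalities of Jensen and Hölder give
$$y_t^3\le\rho_t(f_t)^2/\rho_t(f_t^2)\le y_t .$$
Suppose $2^{-i-7}<y_t\le2^{-i-6}$ with $i\ge j_*$. By (4.2) and Lemma 3.3, $i\le L$ and
$$y_{t+1}\ge y_t\,e^{-4\omega/3+c_2\Lambda_i/3}\ge y_t\,e^{c_2\Lambda_i/6}.$$
So $y_t$ leaves this interval upward within $C/\Lambda_i$ steps. Let $t_j$ be the first time at which $y_t>2^{-j-6}$. ∎

The second lemma turns an $\ell^2$ bound into a uniform one. The functional in its proof is a risk measure of the kind studied in [7].

**Lemma 4.2.** *Let $g_t=P_tg_{t-1}$ be real-valued. For all $t$, all $a\in\mathbb R$ and all $t'\ge t+C\mathcal S$,*
$$\max g_{t'}\le a+\big(\rho_t((g_t-a)_+^2)/v_*\big)^{1/2}.$$

*Proof.* For $0<v\le v_*$, set
$$\mathcal N_t(v)=\min_{a}\Big\{a+\big(\rho_t((g_t-a)_+^2)/v\big)^{1/2}\Big\}.$$
The minimum is attained at some $a\le\max g_t$. If $a=\max g_t$, then $\mathcal N_t(v)=\max g_t$.

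Otherwise $g=(g_t-a)_+$ is nonzero, and differentiating in $a$ gives $\rho_t(g)^2=v\rho_t(g^2)$. Define $j\ge j_*$ by $2^{-j-7}<v\le2^{-j-6}$. Since $(g_{t+1}-a)_+\le P_{t+1}g$, (4.2) shows that $j\le L$ and
$$\mathcal N_{t+1}\big((1-c_2\Lambda_j)v\big)\le\mathcal N_t(v).$$
Iterate this from $v=v_*$. Each $j\le L$ occurs at most $C/\Lambda_j$ times, so the first alternative occurs within $C\mathcal S$ steps. Finally, $\max g_t$ is nonincreasing in $t$. ∎

The third lemma treats the scales at which the current may be stronger than diffusion. It enlarges the set where $f_t$ exceeds a given level, at the price of lowering that level.

**Lemma 4.3.** *There is an absolute $\epsilon_1>0$ with the following property. Let $p\in(0,1)$, $v=\min\{p,1-p\}\in(2^{-j-1},2^{-j}]$, $\Lambda=\Lambda_{j-15}$ and $r=1+\delta/\sqrt\Lambda$. There is an integer $N\le C/\Lambda$ with $\omega N\le Cr$ such that*
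$$G_t(a)\ge p\quad\Longrightarrow\quad G_{t+N}(a-r)\ge p+\epsilon_1v .$$

*Proof.* We will choose a large absolute constant $M$, and then $\epsilon_1$. Let $\ell=\lceil M/\sqrt\Lambda\,\rceil$, and let $N$ be the least multiple of $\ell$ that is at least $1/(r\Lambda)$. Since $\delta\le1$, the bounds on $N$ and $\omega N$ hold once $M$ is fixed. In the rest of this proof, $C$ does not depend on $M$ or $\epsilon_1$.

Suppose that the implication fails. By monotonicity, $p\le G_i(a')\le p+\epsilon_1v$ for $t\le i\le t+N$ and $a-r\le a'\le a$. The functions $F_i$ of Lemma 3.3 satisfy
$$F_i(1-F_i)\le\sigma(h_i-a+r)\big(1-\sigma(h_i-a)\big)=\frac{\sigma(h_i-a+r)-\sigma(h_i-a)}{1-e^{-r}}.$$
Therefore
$$p\le\rho_i(F_i)\le p+\epsilon_1v,\qquad\rho_i(F_i(1-F_i))\le2\epsilon_1v.\tag{4.3}$$
By (3.3), the sum of the $e_i$ over these $N$ steps is at most $24\epsilon_1v/r\le24\epsilon_1v\Lambda N$. Hence some block of $\ell$ consecutive steps, which we renumber $1,\dots,\ell$, satisfies
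$$\sum_{i=1}^\ell e_i\le24\epsilon_1v\Lambda\ell .$$

Let $\phi=\ell^{-1}\sum_{i=1}^\ell F_i$. Write $\tilde F=F$ if $p\le1/2$ and $\tilde F=1-F$ otherwise. By (4.3), $\pi(\tilde F_i)\le4v$. Thus $\pi(\tilde\phi)\le4v$ and $\|F_\ell-F_0\|^2\le8v$. Since
$$\nabla\phi(x,y)=\frac1\ell\sum_{i=1}^\ell\big(F_{i-1}(y)-F_i(x)\big)+\frac{F_\ell(y)-F_0(y)}\ell,$$
we obtain
$$\|\nabla\phi\|^2=\sum_{x,y}q(x,y)(\nabla\phi(x,y))_+^2\le C(\epsilon_1+M^{-2})\,v\Lambda.\tag{4.4}$$

We now bound the variance of $\phi$ from below. Any $F\in[0,1]$ satisfies $F\le\mathbf 1_{\{F\ge3/4\}}+4F(1-F)$. Apply this to $F_0$ and to $1-F_\ell$. For small $\epsilon_1$, (4.3) gives
$$\pi(F_0\ge3/4)\ge p/3,\qquad\pi(F_\ell\le1/4)\ge(1-p)/3 .$$
Let $Z=\sum_{i=1}^\ell(F_{i-1}-F_i)_+$, so that $F_0-Z\le\phi\le F_\ell+Z$. The diagonal terms of $e_i$ give
$$\|Z\|^2\le2\ell\sum_{i=1}^\ell e_i\le CM^2\epsilon_1v .$$
If $M^2\epsilon_1$ is small, then $\pi(Z>1/8)\le v/12$. It follows that $\pi(\phi\ge5/8)\ge p/4$ and $\pi(\phi\le3/8)\ge(1-p)/4$, whence $\operatorname{Var}_\pi\phi\ge v/512$.

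Thus $4\pi(\tilde\phi)^2\le2^{15-j}\operatorname{Var}_\pi\tilde\phi$, and (4.1) gives $\|\nabla\phi\|^2\ge v\Lambda/1024$. This contradicts (4.4) for large $M$ and small $\epsilon_1$. ∎

*Proof of Theorem 1.2(1).* Let $t_*=t_{j_*}$ and normalize $f_0$ so that $\rho_{t_*}(f_{t_*})=1$. Lemma 4.1 gives $\rho_{t_*}(f_{t_*}^2)\le v_*^{-3}$. Lemma 4.2 with $a=0$ then gives $\max f_n\le v_*^{-2}$.

By the Paley–Zygmund inequality, $\rho_{t_*}(f_{t_*}\ge1/2)\ge v_*^3/4$. Hence
$$G_{t_*}\big(\omega t_*-\tfrac12\log2\big)\ge v_*^3/8 .$$
Start from $p=v_*^3/8$ and apply Lemma 4.3 repeatedly until $p\ge1-v_*/8$. The values of $\Lambda$ used are $\Lambda_j$ with $-14\le j\le3j_*+6$, and each index is used at most $C$ times. Since $\Lambda_j$ is nondecreasing and $j_*\le L+1$,
$$\sum N\le C\sum_{j=-14}^{3j_*+6}\frac1{\Lambda_j}\le C\mathcal S,\qquad\sum(r+\omega N)\le C\sum_{j=-14}^{3j_*+6}\Big(1+\frac\delta{\sqrt{\Lambda_j}}\Big)\le C(1+\Psi).$$
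We thus reach a time $t'\le C\mathcal S$ and a level $a'$ with
$$G_{t'}(a')\ge1-v_*/8,\qquad k:=e^{2(a'-\omega t')}\ge e^{-C(1+\Psi)}.$$
It follows that $\rho_{t'}(f_{t'}<k)\le v_*/4$. Lemma 4.2, applied to $-f$ at time $t'$ with $a=-k$, gives $\min f_n\ge k/2$. Without the normalization, we have proved
$$e^{-C(1+\Psi)}\le\frac{f_n(x)}{\pi(f_{t_*})}\le e^{C(1+\Psi)}\qquad\text{for all }x\in V.\tag{4.5}$$
Let $f_0$ tend to $\mathbf 1_z$. This gives $K_{0,n}(x,z)\le AK_{0,n}(y,z)$ with $A=Ce^{C\Psi}$, for all $n\ge n_0=\lceil C\mathcal S\rceil$.

By Doeblin's argument, every product of $n_0$ kernels of $\mathcal Q(\alpha,\beta)$ contracts oscillations by the factor $1-1/A$. The function $K_{in_0,(i+1)n_0}(\cdot,z)$ is nonzero, and its oscillation is at most $A$ times its minimum. Applying $K_{0,in_0}$ does not decrease the minimum, and makes the ratio of oscillation to minimum at most $Ae^{-i/A}$. Hence $T_\infty(\eta)\le n_0(2+A\log(A/\eta))$. ∎

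*Proof of Theorem 1.2(2).* In view of (4.5), we must compare $\pi(f_{t_*})$ with $\pi(f_0)$. Set $t_j=0$ for $j>L$. Consider the indices $j\le L$ of the form $2^k(j_*+1)-1$ with $k\ge0$. The corresponding intervals $(t_{2j+1},t_j]$ partition $(0,t_*]$. On each of them, apply Lemma 3.2 with
$$\tau=\max\Big\{\tfrac12(j+1)^{-4/3},\ \frac\alpha{c_0c_1}\Big\}.$$
By Lemma 4.1, $\log R\le C(j+1)$ and $N\le C\sum_{i=j}^L\Lambda_i^{-1}$. Summing the geometric series gives
$$\Big|\log\frac{\pi(f_{t_*})}{\pi(f_0)}\Big|\le C+C\alpha L+C(\alpha\beta)^2\sum_{i=j_*}^L\frac{(i+1)^4}{\Lambda_i}.$$
The last term is at most $C\Psi^*$. Also $\Psi^*\ge s^2L^4\ge(\alpha L)^4$, so $\alpha L\le1+\Psi^*$. Letting $f_0$ tend to $\mathbf 1_z$ proves the two-sided bound on $K_{0,n}(x,z)/\pi(z)$.

Finally, $Q\in\mathcal Q(\alpha,\beta)$ and $\pi K_{0,n}=\pi Q^{n_0}K_{0,n}$. So the same bound holds for $\pi K_{0,n}/\pi$ for every $n\ge0$. ∎

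## 5. Waves of period two

The lower bounds come from two alternating kernels whose product has an explicit invariant measure. Producing a drift from an alternating pattern of weights is the idea of [5] on $\mathbb Z$. The construction below works on any graph.

Let $H:V\to\mathbb Z$ and $\zeta:V\to\{\pm1\}$. Assume that on each edge $|\nabla H|\le1$, and that $\zeta$ changes sign on each edge where $\nabla H\ne0$. Put
$$a=\alpha/12,\qquad b=\beta/2,\qquad\tanh(\gamma/2)=ab,\qquad E=e^{\gamma H}.$$
Then $\gamma\ge\alpha\beta/12$ and $e^\gamma\le1.1$.

**Proposition 5.1.** *There are $K_+,K_-\in\mathcal Q(\alpha,\beta)$ such that $K_+K_-$ has an invariant measure between $(1-a)E\pi$ and $(1+a)E\pi$. Moreover, for every nonconstant $\psi$,*
$$T_1(1/4)\ge c\,\frac{\min_{k\in\mathbb R}\pi\big(E(\psi-k)^2\big)}{\sum_{x,y}q(x,y)E(x)\,\nabla\psi(x,y)^2}.\tag{5.1}$$

*Proof.* Let $v_\pm=E(1\pm a\zeta)$. On edges with $x\ne y$, let $b_\pm(x,y)=\pm b\,\zeta(x)\nabla H(x,y)$, which is symmetric. We claim that on each such edge
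$$(1+b_+)\nabla v_++(1+b_-)\nabla v_-=0.\tag{5.2}$$
The left side is $2\nabla E+2ab_+\nabla(E\zeta)$, which vanishes if $\nabla H=0$. If $\nabla H=1$, it equals $2(E(y)-E(x))-2ab(E(y)+E(x))=0$. The remaining case follows by antisymmetry.

Define
$$\Delta_\pm w(x)=\sum_{y\ne x}(1+b_\pm(x,y))Q(x,y)\nabla w(x,y),$$
$$u_\pm=E-\tfrac12\Delta_\pm v_\pm,\qquad m_\pm=u_\pm/v_\pm,\qquad K_\pm=I+m_\pm^{-1}\Delta_\pm .$$
On edges, $|\nabla v_\pm|\le(ab+a)(E(x)+E(y))\le3aE(x)$. Hence $|\Delta_\pm v_\pm|\le2aE$, so that $|u_\pm/E-1|\le a$ and $|m_\pm-1|\le3a=\alpha/4$. Choose $b_\pm(x,x)$ so that $m_\pm$ is given by the formula in Definition 1.1. Then $|b_\pm(x,x)|\le2(\alpha/4+\beta/4)\le\beta$, and so $K_\pm\in\mathcal Q(\alpha,\beta)$.

By (5.2), $\Delta_+v_+=-\Delta_-v_-$. The density of $(u_\pm\pi)K_\pm$ with respect to $\pi$ is therefore $u_\pm+\Delta_\pm v_\pm=u_\mp$. So $P=K_+K_-$ preserves the probability measure $\mu$ proportional to $u_+\pi$.

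Let $X_0,X_1,X_2$ be the chain started from $\mu$ and driven by $K_+,K_-$. The laws of $(X_0,X_1)$ and $(X_1,X_2)$ are $v_\pm(x)(1+b_\pm(x,y))q(x,y)/\pi(u_+)$. Both are comparable to $\mu(x)Q(x,y)$, and their sum is symmetric by (5.2). This symmetry gives
$$\mu(\psi(f-Pf))=\sum_{i=0}^1\mathbb E\Big[\Big(\psi(X_0)-\frac{\psi(X_i)+\psi(X_{i+1})}2\Big)\big(f(X_i)-f(X_{i+1})\big)\Big].$$
Write $\mathcal F(f)=\sum_{x,y}\mu(x)Q(x,y)\nabla f(x,y)^2$. By Cauchy–Schwarz, the last expression is at most $C\sqrt{\mathcal F(\psi)\mathcal F(f)}$. Since $P\ge Q/18$ and $Q$ is lazy, we also have $\mu(f^2)-\mu((Pf)^2)\ge c\mathcal F(f)$.

Normalize $\psi$ so that $\mu(\psi)=0$ and $\mu(\psi^2)=1$. Then
$$1-\mu(\psi P^n\psi)\le C\sqrt{\mathcal F(\psi)}\sum_{i<n}\sqrt{\mathcal F(P^i\psi)}\le C\sqrt{n\mathcal F(\psi)}.$$
Take $n=T_1(1/4)$. As $P^n$ is a product of $2n$ kernels, any two of its rows are within $1/16$ in total variation. Hence $P^n-\mu$ has norm at most $1/8$ on $\ell^\infty$ and at most $2$ on $\ell^1(\mu)$. By interpolation, its norm on $\ell^2(\mu)$ is at most $1/2$. So $n\mathcal F(\psi)\ge c$, which gives (5.1). ∎

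*Proof of Theorem 1.3.* Let $o,o'$ be at distance $D$, and let $h$ be the distance from $o$. Take
$$H=\lfloor|h-D/2|\rfloor,\qquad\zeta=(-1)^h.\tag{5.3}$$
Let $\psi$ equal $0$ where $h\le3D/8$, equal $1$ where $h\ge5D/8$, and be affine in $h$ in between. The denominator in (5.1) is at most $16D^{-2}e^{\gamma(D/8+1)}$. The balls of radius $D/4$ around $o$ and $o'$ show that the numerator is at least $\frac12v_De^{\gamma(D/4-1)}$. This proves the first bound.

The function $H$ takes the values $0$ and $\lfloor D/2\rfloor$, so the ratio of the maximum of $\mu/\pi$ to its minimum is at least $\frac12e^{\gamma\lfloor D/2\rfloor}$. Since $\pi P^n\to\mu$, this ratio is at most $c_*^2$. The second bound follows. ∎

**Remark 5.2.** Suppose that a bijection $g$ preserves $Q$ and $H$ and reverses the sign of $\zeta$. Then $K_\mp(x,y)=K_\pm(gx,gy)$, so $K_+,K_-,K_+,\dots$ is a wave in the sense of [15]. For the choice (5.3), the antipodal map has these properties on the circle $\mathbb Z_N$ with $N\equiv2\pmod4$ and on hypercubes of odd dimension.

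## 6. Examples

In this section $0<\alpha\le\epsilon_0$.

**Corollary 6.1.** *Assume that, for some constants $A,d>0$, we have $\lambda\ge1/(AD^2)$, $v_D\ge1/A$ and the Nash inequality*
$$\|f\|^{2+4/d}\le AD^2\big(\mathcal E(f,f)+D^{-2}\|f\|^2\big)\,\pi(|f|)^{4/d}\qquad\text{for all }f.$$
*Then there is $B=B(A,d)$ such that $\mathcal Q(\alpha,\beta)$ satisfies*
$$B^{-1}D^2e^{\alpha\beta D/B}\le T_1(1/4)\le T_\infty(1/4)\le BD^2e^{B\alpha\beta D},$$
$$B^{-1}e^{\alpha\beta D/B}\le c_*\le Be^{B\alpha\beta D}.$$

*Proof.* If $\pi(f\neq0)\le2^{-j}$, then $\pi(|f|)^2\le2^{-j}\|f\|^2$. The Nash inequality therefore gives $D^2\Lambda_j\ge2^{2j/d}/A-1$. Together with the bound on $\lambda$, this yields $\Lambda_j\ge2^{2j/d}/(B'D^2)$ for some $B'(A,d)$. Hence $\mathcal S\le B''D^2$ and $\Psi(s)\le\Psi^*(s)\le B''sD$ for some $B''(A,d)$. Apply Theorems 1.2 and 1.3. ∎

**Example 6.1 (Segments, circles and tori).** The hypotheses of Corollary 6.1 hold for lazy simple random walk on $\{0,\dots,N\}^d$ and on $\mathbb Z_N^d$, with $A$ depending only on $d$. They also hold on bounded degree Cayley graphs of moderate growth; see [2]. Along any of these families, the following are equivalent:

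- the merging time of $\mathcal Q(\alpha,\beta)$ is $O(D^2)$, in either distance;
- $\mathcal Q(\alpha,\beta)$ is $c$-stable with respect to $\pi$ with $c$ bounded;
- $\alpha\beta D$ is bounded.

**Corollary 6.2.** *Let $l(Q)=\inf\mathcal E(f,f)/\operatorname{Ent}_\pi(f^2)$ be the logarithmic Sobolev constant of $Q$. Then*
$$T_\infty(\eta)\le\frac{C\log(L+1)}{l(Q)}\exp\Big(\frac{C(\alpha\beta)^2}{l(Q)}\Big)\,(1+\log(1/\eta)).$$

*Proof.* Jensen's inequality gives $\operatorname{Ent}_\pi(f^2)\ge\|f\|^2\log(1/\pi(f\ne0))$, and $\lambda\ge2l(Q)$ by [3]. So $\Lambda_j\ge c(j+1)l(Q)$. It follows that $\mathcal S\le C\log(L+1)/l(Q)$ and $\Psi(s)\le Cs^2/l(Q)$. Apply Theorem 1.2. ∎

**Example 6.2 (Binary vectors).** Let $Q$ be lazy simple random walk on $\{0,1\}^d$ with $d\ge2$, and let $\alpha=\beta=\epsilon$. Then
$$c\,\big(d\log d+e^{c\epsilon^4d}\big)\le T_1(1/4)\le T_\infty(1/4)\le C\,(d\log d)\,e^{C\epsilon^4d}.$$
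The upper bound follows from Corollary 6.2, since $l(Q)=1/(2d)$ by [3]. The term $d\log d$ in the lower bound is the order of the mixing time of $Q$.

For the exponential term, use (5.3) with $h$ the Hamming weight, and take $\psi=\mathbf 1_{\{h>d/2\}}$. The denominator in (5.1) is at most $e^\gamma$. Since $\pi(e^{\gamma(h-d/2)})=\cosh(\gamma/2)^d$, each of the sets $\{h>d/2\}$ and $\{h<d/2\}$ has $E\pi$-measure at least $e^{-\gamma}\max\{1/4,\cosh(\gamma/2)^d-1\}$. The numerator is therefore at least $ce^{c\gamma^2d}$.

Thus merging takes order $d\log d$ steps when $\epsilon=O(d^{-1/4})$. It takes polynomially many steps if and only if $\epsilon=O((\log d/d)^{1/4})$.

**Example 6.3 (Graphs of bounded degree).** Fix $\epsilon$, and consider lazy simple random walk on any family of connected graphs of degree at most $r$. The merging time of $\mathcal Q(\epsilon,\epsilon)$ is polynomial in $|V|$ if and only if $D=O(\log|V|)$. Necessity follows from Theorem 1.3, because $v_D\ge1/(r|V|)$. Sufficiency follows from Doeblin's argument, because $K_{0,D}(x,z)\ge(6r)^{-D}$ for all $x,z$. Hence the loss of polynomial merging found by Huang on the segment occurs on every bounded degree family whose diameter is not logarithmic.

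## References

1. A. Dembo, R. Huang and T. Zheng. Random walks among time increasing conductances: heat kernel estimates. arXiv:1705.07534.
2. P. Diaconis and L. Saloff-Coste. Nash inequalities for finite Markov chains. *J. Theoret. Probab.* **9** (1996).
3. P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6** (1996).
4. S. Goel, R. Montenegro and P. Tetali. Mixing time bounds via the spectral profile. *Electron. J. Probab.* **11** (2006).
5. R. Huang and T. Kumagai. Stability and instability of Gaussian heat kernel estimates for random walks among time-dependent conductances. arXiv:1506.02193.
6. C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104** (1986).
7. P. Krokhmal. Higher moment coherent risk measures. *Quant. Finance* **7** (2007).
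8. J. Moser. A Harnack inequality for parabolic differential equations. *Comm. Pure Appl. Math.* **17** (1964).
9. N. A. Moumeni. Quantitative merging for time-inhomogeneous Markov chains in non-decreasing environments via functional inequalities. arXiv:2404.11432.
10. S. Rahav, J. Horowitz and C. Jarzynski. Directed flow in nonadiabatic stochastic pumps. *Phys. Rev. Lett.* **101** (2008), 140602.
11. L. Saloff-Coste and J. Zúñiga. Convergence of some time inhomogeneous Markov chains via spectral techniques. *Stochastic Process. Appl.* **117** (2007).
12. L. Saloff-Coste and J. Zúñiga. Merging for time inhomogeneous finite Markov chains, Part I: Singular values and stability. *Electron. J. Probab.* **14** (2009).
13. L. Saloff-Coste and J. Zúñiga. Merging for inhomogeneous finite Markov chains, Part II: Nash and log-Sobolev inequalities. arXiv:1104.1560.
14. L. Saloff-Coste and J. Zúñiga. Merging and stability for time inhomogeneous finite Markov chains. arXiv:1004.2296.
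15. L. Saloff-Coste and J. Zúñiga. Time inhomogeneous Markov chains with wave-like behavior. *Ann. Appl. Probab.* **20** (2010), 1831–1853.
16. T. Sauerwald and L. Zanetti. Random walks on dynamic graphs: mixing times, hitting times, and return probabilities. arXiv:1903.01342.
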